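\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{nota}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Kis}{\mathcal{K}^{\twoheadrightarrow}}
\newcommand{\Lali}{\mathbb{L}\mathrm{ali}}
\newcommand{\Rali}{\mathbb{R}\mathrm{ali}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\ins}{ins}
\DeclareMathOperator{\ev}{ev}
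\DeclareMathOperator{\Cone}{Cone}

\title[Rigged inserters as tight pullbacks]{Rigged inserters of
$(\infty,1)$-categories\\ as tight pullbacks of comma objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ko has proved that the lali-isofibrations of an $\infty$-cosmos, together with
their lax morphisms, admit tight cosmological limits, terminally rigged
$n$-inserters, and Eilenberg--Moore objects. We give a simpler proof. Splitting
off the last vertex of the $n$-simplex presents a rigged $n$-inserter as a
pullback of two objects of cones along \emph{tight} maps. Objects of cones are
equivalent to comma objects, so one argument in the homotopy $2$-category
suffices for every $n$, and the same argument gives the tight limits. No
sphere-filling criterion for adjoints and no preliminary treatment of
quasi-categories is needed.
\end{abstract}

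\maketitle
\tableofcontents

\section{Introduction}

A theorem of Riehl and Verity \cite{RV15} says that limits in a quasi-category
pass to the algebras of any homotopy coherent monad on it, whether or not the
monad preserves them. In dimension two, such statements belong to the theory of
limits for lax morphisms. Lack \cite{La05} found that inserters, equifiers and
comma objects of lax morphisms exist provided that one specified leg is strict.
Lack and Shulman \cite{LS12} explained this pattern by means of $2$-categories
with two classes of morphisms, the \emph{tight} and the \emph{loose}.

In \cite{Ko25}, Ko carries these ideas over to the $\infty$-cosmoi of
\cite{RV22}. The central example is the enhanced simplicial category
$\Lali(\K)$. Its objects are the isofibrations of an $\infty$-cosmos $\K$ that
have a right adjoint with invertible counit. Every commutative square is a loose
$0$-arrow, and a square is tight when its mate is invertible. The central limit
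is the \emph{terminally rigged $n$-inserter}, which universally fills a
$\partial\Delta^n$-shaped diagram of loose $0$-arrows whose last vertex is
tight. Writing $\Kis$ for the $\infty$-cosmos of all isofibrations of $\K$, the
main results of \cite{Ko25} read as follows.

\begin{thmA}
For every $\infty$-cosmos $\K$, tight cosmological limits and terminally rigged
$n$-inserters exist in $\Lali(\K)$ and are computed in $\Kis$. The projection of
such an inserter is a tight isofibration, and for $n\ge1$ it reflects tightness.

The same holds for $\Rali(\K)$, with initially rigged $n$-inserters.
\end{thmA}

For $n=0$ the inserter is a binary product, and its two projections reflect
tightness jointly.

\begin{thmB}
Every loose monad in $\Lali(\K)$ has an Eilenberg--Moore object, and every loose
comonad in $\Rali(\K)$ has a coEilenberg--Moore object. These are computed in
$\Kis$, and the forgetful maps are tight isofibrations that reflect tightness.
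\end{thmB}

The only earlier proof known to us is the one in \cite[\S4.1]{Ko25}. It begins
with quasi-categories, where Bourke and Lack \cite{BL23} characterise lalis by a
sphere-filling property. The resulting lifting problems are solved by induction
over the cells of $\Delta^k\times\Delta^n$, following
\cite[Proposition 5.17]{RV15}. The conclusion is then transported to a general
$\K$ through its representable functors. For the existence of tight limits, it
relies on \cite[\S6.3]{RV22}.

We replace these steps by one observation. The boundary $\partial\Delta^n$ is the
union of the face $\Delta^{n-1}$ opposite to the last vertex and of the cone on
$\partial\Delta^{n-1}$. Given $D\colon A\to B^{\partial\Delta^n}$, let $f$ and
$\partial f$ be its restrictions to $\Delta^{n-1}$ and $\partial\Delta^{n-1}$.
Then the inserter of $D$ is a pullback
\[
 \ins^n(D)\;\cong\;A\times_{\Cone(\partial f)}\Cone(f),
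\]
where $\Cone(f)$ is the object of pairs consisting of an element $a$ of $A$ and a
cone under $fa$. The loose data have now moved into the \emph{objects}
$\Cone(f)$ and $\Cone(\partial f)$, which are comma objects up to equivalence. A
map into either of them is tight as soon as its $A$-component and its cone point
are tight. Hence both \emph{maps} in the pullback are tight.

It therefore suffices to treat comma objects and tight limits. For these, the
homotopy $2$-category contains enough information to write down the right
adjoint. The simplicial input consists of three textbook facts, none of which
mentions adjunctions. We use no result of \cite{Ko25}, \cite{BL23} or
\cite{RV15}, and we do not assume the existence of tight limits.

Several ingredients have precedents. Comma objects with one tight leg go back to
\cite{La05}, and adjoints between lax limits of $\infty$-categories are
constructed in \cite{HY17}. Building adjunctions from weak universal properties
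is a technique of \cite{RV22}, which \cite[\S5]{Ko25} applies to a different
limit. The splitting of $\partial\Delta^n$ is familiar from Joyal's description
of terminal objects by slices. The passage from Theorem~A to Theorem~B follows
\cite[\S5]{RV15} and \cite[\S3.3]{Ko25}, and we include a proof of it. Our
contribution is the reduction of rigged inserters to tight pullbacks, together
with the uniform $2$-categorical treatment of the limits that remain.

Section~\ref{sec:enh} fixes the language and lists the background facts.
Section~\ref{sec:ins} decomposes rigged inserters and Eilenberg--Moore objects in
an arbitrary $\infty$-cosmos. Section~\ref{sec:complete} proves the two theorems
and recalls how they apply to other structures.

\section{Enhanced simplicial categories}\label{sec:enh}

\subsection{Preliminaries on $\infty$-cosmoi}

Let $\K$ be an $\infty$-cosmos \cite[Definition 1.2.1]{RV22}, with homotopy
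$2$-category $h\K$. An \emph{element} of an object $E$ is a $0$-arrow $X\to E$
with arbitrary domain. A \emph{$2$-cell} is a $2$-cell of $h\K$. The
\emph{comma object} $f\downarrow g$ of $f\colon A\to C$ and $g\colon B\to C$ is
the pullback of $C^{\Delta^1}\onto C\times C$ along $f\times g$. Its elements
are thus triples $(a,b,\phi)$, where $\phi\colon fa\to gb$ is a $1$-arrow.

\begin{nota}
For a simplicial set $J$, put $J^\triangleright=J\star\Delta^0$, and let
$\delta\colon B\to B^J$ be the constant diagram map. For $f\colon A\to B^J$, put
\[
 \Cone(f)=A\times_{B^J}B^{J^\triangleright}.
\]
This object has a projection to $A$, and a projection to $B$ given by the cone
point.
\end{nota}

We use the following standard facts.

\begin{enumerate}
\item[(F1)] Let $L$ be a product, a pullback of an isofibration, a limit of a
countable chain of isofibrations, or a comma object in $\K$. For every $X$, the
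canonical functor from $h\K(X,L)$ to the corresponding limit of the categories
$h\K(X,-)$ is full and conservative \cite[\S3.1]{RV22}. That is, a compatible
family of $2$-cells between the components of two elements of $L$ comes from a
$2$-cell between these elements, and a $2$-cell into $L$ is invertible if its
components are.

\item[(F2)] A $2$-cell into $B^J$ is invertible if its evaluations at all
vertices of $J$ are invertible \cite[\S1.1]{RV22}.

\item[(F3)] The natural map $\Cone(f)\to f\downarrow\delta$ over $A\times B$ is
an equivalence. Indeed, the comparison $J\diamond\Delta^0\to J\star\Delta^0$
between the two joins is a categorical equivalence
\cite[Proposition 4.2.1.2]{Lu09}. It induces an equivalence
$B^{J^\triangleright}\to 1_{B^J}\downarrow\delta$ between isofibrations over
$B^J\times B$; see \cite[\S4.2]{RV22}. This remains an equivalence after
pullback along $f\times1_B$.
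\end{enumerate}

The isofibrations of $\K$ are the objects of an $\infty$-cosmos $\Kis$, whose
limits are computed componentwise \cite[Proposition 6.1.1]{RV22}. We write an
object $A$ of $\Kis$ as $p\colon A_1\onto A_2$, using the same letter $p$ for all
objects. A $0$-arrow $g\colon B\to C$ is a commutative square $(g_1,g_2)$. It is
an isofibration when $g_2$ and $B_1\to B_2\times_{C_2}C_1$ are isofibrations of
$\K$.

\subsection{Tight and loose $0$-arrows, and their limits}

We recall the definitions of \cite[\S2.2]{Ko25} in elementary form.

\begin{defi}
An \emph{enhanced simplicial category} is a simplicial category with a class of
\emph{tight} $0$-arrows that contains the identities and is closed under
composition. Arbitrary $0$-arrows are called \emph{loose}. A family of $0$-arrows
$\pi^i$ out of $L$ \emph{jointly reflects tightness} if a $0$-arrow $q$ into $L$
is tight whenever all the $\pi^iq$ are.

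A \emph{weight} is a simplicial functor $W$ from a small enhanced simplicial
category to simplicial sets, with a set of tight vertices in each value that is
preserved by the tight $0$-arrows. The \emph{limit} $\{W,F\}$ of a
tightness-preserving simplicial functor $F$ is a simplicial weighted limit whose
projections at the tight vertices are tight and jointly reflect tightness.
\end{defi}

\begin{defi}
An object $A$ of $\Kis$ is a \emph{lali-isofibration} if $p$ has a right adjoint
$r$ in $h\K$ whose counit $\epsilon$ is invertible. We write $\eta$ for the unit.
The enhanced simplicial category $\Lali(\K)$ is the full simplicial subcategory
of $\Kis$ on these objects, where $f\colon A\to B$ is tight if its mate
\begin{equation}\label{eq:mate}
 f_1r\overset{\eta f_1r}{\Longrightarrow}rpf_1r=rf_2pr
 \overset{rf_2\epsilon}{\Longrightarrow}rf_2
\end{equation}
is invertible. A \emph{tight isofibration} is a tight $0$-arrow that is an
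isofibration of $\Kis$. Dually, $\Rali(\K)$ consists of the isofibrations having
a left adjoint with invertible unit, and tightness is again invertibility of the
mate.
\end{defi}

\begin{defi}
A \emph{tight cosmological limit} is a small product, a simplicial power, a
pullback of a tight isofibration along a tight $0$-arrow, or a limit of a
countable chain of tight isofibrations, whose projections are tight and jointly
reflect tightness. The projections of a power are the evaluations at vertices.
\end{defi}

Such a limit has its universal property both among loose and among tight
$0$-arrows. Since $\Lali(\K)$ is full in $\Kis$, our task for each limit will be
to form it in $\Kis$, to show that it is a lali-isofibration, and to check the
conditions on its projections.

\section{Rigged $n$-inserters}\label{sec:ins}

\subsection{Terminally rigged $n$-inserters}

In any $\infty$-cosmos, the \emph{$n$-inserter} of
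$D\colon A\to B^{\partial\Delta^n}$ is the pullback
\[
 \ins^n(D)=A\times_{B^{\partial\Delta^n}}B^{\Delta^n}.
\]
Its \emph{projection} $\pi\colon\ins^n(D)\onto A$ is an isofibration.

\begin{defi}
Consider the enhanced simplicial category with two objects $x,y$ whose only
non-trivial hom is $\partial\Delta^n$, from $x$ to $y$, with only the vertex $n$
tight. A \emph{terminally rigged $n$-inserter} is a limit for the weight
$x\mapsto\Delta^0$, $y\mapsto\Delta^n$, in which the last vertex of each simplex
is tight.
\end{defi}

For $n=0$ this is a tight binary product. For $n\ge1$, a diagram of this shape is
a loose $D\colon A\to B^{\partial\Delta^n}$ such that $g=\ev_nD$ is tight. A
weighted cone is an element $a$ of $A$ together with a filler of $Da$, and the
tight vertices index the projections $\pi$ and $g\pi$. So the limit is
$\ins^n(D)$, subject to the condition that $\pi$ is tight and reflects tightness.

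\begin{pro}\label{pro:split}
Let $n\ge1$ and $D\colon A\to B^{\partial\Delta^n}$. Let $f$ and $\partial f$ be
the restrictions of $D$ to the face $\Delta^{n-1}$ opposite to the vertex $n$ and
to its boundary. There is a pullback
\[
\begin{tikzcd}
 \ins^n(D)\ar[r]\ar[d,two heads,"\pi"'] & \Cone(f)\ar[d,two heads,"\rho"]\\
 A\ar[r,"\sigma"'] & \Cone(\partial f)
\end{tikzcd}
\]
in which $\rho$ is an isofibration over $A\times B$, and $\sigma$ has projections
$1_A$ and $\ev_nD$.
\end{pro}

\begin{proof}
We have $\Delta^n=(\Delta^{n-1})^\triangleright$ and
$\partial\Delta^n=\Delta^{n-1}\sqcup_{\partial\Delta^{n-1}}
(\partial\Delta^{n-1})^\triangleright$, with cone point $n$. Therefore
\[
 \Cone(f)=A\times_{B^{\Delta^{n-1}}}B^{\Delta^n},\qquad
 \Cone(\partial f)\cong A\times_{B^{\Delta^{n-1}}}B^{\partial\Delta^n}.
\]
Thus the restriction map $\rho$ is the pullback of
$B^{\Delta^n}\onto B^{\partial\Delta^n}$ along the projection
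$\Cone(\partial f)\to B^{\partial\Delta^n}$. Put $\sigma=(1_A,D)$. Its composite
with this projection is $D$, and the claim follows by pasting pullbacks.
\end{proof}

\subsection{Constructing Eilenberg--Moore objects from $n$-inserters}

Let $\Delta_\emptyset$ be the category of finite ordinals, and $\Delta_\top$ the
category of non-empty finite ordinals and top-preserving maps. The simplicial
category $\Mnd$ has one object, with hom $N\Delta_\emptyset$ and composition given
by the ordinal sum $\oplus$. Only its identity is tight.

\begin{defi}
A \emph{loose monad} on $A$ is a simplicial functor $T$ out of $\Mnd$ with value
$A$. Let $W$ be the weight $N\Delta_\top$, on which $N\Delta_\emptyset$ acts from
the left by $\oplus$, with $[0]$ as its only tight vertex. The
\emph{Eilenberg--Moore object} of $T$ is $\{W,T\}$, and its \emph{forgetful map}
is the projection at $[0]$.
\end{defi}

\begin{lemma}\label{lem:EM}
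Let $T$ be a monad on an object $A$ of an $\infty$-cosmos. The simplicial limit
$\{W,T\}$ is the limit of a chain $\cdots\onto L^1\onto L^0=A$, with forgetful
map the projection to $L^0$. Here $L^m\onto L^{m-1}$ is the projection of the
$m$-inserter of a map
\[
 D_m\colon L^{m-1}\to\Bigl(\prod\nolimits_{S_m}A\Bigr)^{\partial\Delta^m}
\]
for some set $S_m$, and each component of $\ev_mD_m$ is the composite
$L^{m-1}\onto A$ in the chain.
\end{lemma}

\begin{proof}
Let $S_m$ be the set of non-degenerate $m$-simplices of $N\Delta_\top$ with last
vertex $[0]$. Given a simplex $s=(s_0\to\dots\to s_k)$ of $N\Delta_\top$, cut
each $s_i$ just below the preimage of the top element of $s_k$. This writes
$s=c\oplus t$, with $c$ in $N\Delta_\emptyset$ and $t$ ending at $[0]$, and it is
the only way to do so. Applying the Eilenberg--Zilber lemma to $t$ gives a unique
expression
\[
 s=c\oplus\tau^*e,\qquad c\in(N\Delta_\emptyset)_k,\quad
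 \tau\colon[k]\to[m]\text{ surjective},\quad e\in S_m.
\]
Let $W^m\subseteq W$ be the sub-weight generated by the simplices of dimension at
most $m$. Degeneracies and the action change $c$ and $\tau$ but not $e$, so $W^m$
consists of the simplices with $\dim e\le m$. Hence $W^0$ is the representable
weight generated by $[0]$. For $m\ge1$, the simplices of $W^m$ outside $W^{m-1}$
correspond bijectively to the triples $(c,\tau,e)$ with $e\in S_m$. This says
that $W^m$ is obtained from $W^{m-1}$ by a pushout of
\[
 \coprod\nolimits_{S_m}N\Delta_\emptyset\times\partial\Delta^m
 \hookrightarrow\coprod\nolimits_{S_m}N\Delta_\emptyset\times\Delta^m .
\]
Put $L^m=\{W^m,T\}$. Colimits of weights become limits, so these pushouts give
the stated inserters, and $W=\bigcup_mW^m$ gives the chain. The description of
$\ev_mD_m$ holds because every $e\in S_m$ ends at $[0]$.
\end{proof}

\section{Completeness results}\label{sec:complete}

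\subsection{\texorpdfstring{$\Lali(\K)$}{Lali(K)}}

We borrow the following name from \cite{BL23}, but define it
$2$-categorically.

\begin{defi}
Let $A$ be a lali-isofibration. An element $x$ of $A_1$ is \emph{universal} if
$x\cong rz$ for some element $z$ of $A_2$. Since $\eta r$ is invertible, this is
equivalent to the invertibility of $\eta x$.
\end{defi}

Universal elements are closed under isomorphism and precomposition, and they do
not depend on the choice of adjunction.

\begin{lemma}\label{lem:univ}
Let $A$ and $B$ be lali-isofibrations.
\begin{enumerate}
\item If $x$ is universal, then $p$ maps the $2$-cells $y\Rightarrow x$
bijectively to the $2$-cells $py\Rightarrow px$. In particular, a $2$-cell
between universal elements is invertible if its image under $p$ is.
\item Every element of $A_2$ equals $px$ for some universal $x$.
\item A $0$-arrow $f\colon A\to B$ is tight if and only if $f_1$ preserves
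universal elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may take $x=rz$. The map in question, followed by composition with the
isomorphism $\epsilon z$, is the bijection of the adjunction.
(2) Lift $\epsilon z\colon prz\cong z$ along the isofibration $p$.
(3) The second factor of \eqref{eq:mate} is invertible, so $f$ is tight exactly
when $f_1r$ is universal.
\end{proof}

\begin{defi}
Let $\pi^i\colon L\to A^i$ be $0$-arrows of $\Kis$ whose codomains are
lali-isofibrations. They \emph{create universal elements} if $L$ is a
lali-isofibration, and an element $x$ of $L_1$ is universal exactly when all the
$\pi^i_1x$ are.
\end{defi}

By Lemma~\ref{lem:univ}(3), the $\pi^i$ are then tight and jointly reflect
tightness. So this one property includes everything that we have to prove about a
limit. The next criterion for it is a variant of \cite[Lemma 2.1.11]{RV22}.

\begin{lemma}\label{lem:crit}
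With $\pi^i\colon L\to A^i$ as above, suppose that
\begin{enumerate}
\item[(a)] the $\pi^i_1$ jointly reflect invertibility of $2$-cells;
\item[(b)] $p\colon L_1\onto L_2$ has a section $s$ such that every $\pi^i_1s$ is
universal;
\item[(c)] there is a $2$-cell $\eta\colon1\Rightarrow sp$ such that $p\eta$ is
invertible.
\end{enumerate}
Then the $\pi^i$ create universal elements.
\end{lemma}

\begin{proof}
Replacing $\eta$ by $s(p\eta)^{-1}\cdot\eta$, we may assume that $p\eta=1$.
Suppose that all the $\pi^i_1x$ are universal. Then $\pi^i_1\eta x$ is a $2$-cell
between universal elements and lies over an identity. By Lemma~\ref{lem:univ}(1)
and (a), $\eta x$ is invertible.

In particular, $\eta s$ is invertible. It is also idempotent, because interchange
gives $\eta sp\cdot\eta=sp\eta\cdot\eta=\eta$. Hence $\eta s=1$, and $p\dashv s$
with unit $\eta$ and identity counit. The first paragraph now shows that $x$ is
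universal if all the $\pi^i_1x$ are. The converse follows from (b).
\end{proof}

To obtain sections for strict pullbacks and chains, we need a relative form of
Lemma~\ref{lem:univ}(2).

\begin{lemma}\label{lem:rel}
Let $g\colon B\onto C$ be a tight isofibration. Let $z$ be an element of $B_2$
and $c$ a universal element of $C_1$ with $pc=g_2z$. Then there is a universal
element $x$ of $B_1$ with $px=z$ and $g_1x=c$.
\end{lemma}

\begin{proof}
Choose a universal $y$ with $py=z$. Both $g_1y$ and $c$ are universal and lie
over $g_2z$, so Lemma~\ref{lem:univ}(1) gives an isomorphism $g_1y\cong c$ over
the identity. By (F1), we obtain an isomorphism $(z,g_1y)\cong(z,c)$ of elements
of $B_2\times_{C_2}C_1$. Lift it along the isofibration
$B_1\onto B_2\times_{C_2}C_1$ to an isomorphism $y\cong x$.
\end{proof}

\begin{pro}\label{pro:basic}
For each of the following limits $L$ of lali-isofibrations, formed in $\Kis$, the
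projections create universal elements:
\begin{enumerate}
\item a small product;
\item the pullback of a tight isofibration $g\colon B\onto C$ along a tight
$f\colon A\to C$;
\item the limit of a countable chain of tight isofibrations;
\item the comma object $f\downarrow g$ of a loose $f\colon A\to C$ and a tight
$g\colon B\to C$, with its projections to $A$ and $B$;
\item a simplicial power $A^J$.
\end{enumerate}
\end{pro}

\begin{proof}
For (5), the $2$-functor $(-)^J$ gives an adjunction $p^J\dashv r^J$ with
invertible counit. Its unit satisfies $\ev_j\eta^J=\eta\ev_j$, so the claim
follows from (F2).

In cases (1)--(4), denote the projections by $\pi^i\colon L\to A^i$. We check the
hypotheses of Lemma~\ref{lem:crit}. Hypothesis (a) is part of (F1). In case (4),
let $\phi_k\colon f_k\pi^A_k\to g_k\pi^B_k$, for $k=1,2$, be the $1$-arrow in the
limit cone of $L_k$, so that $p\phi_1=\phi_2p$.

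\emph{The section.} We choose universal elements $s^i\colon L_2\to A^i_1$ with
$ps^i=\pi^i_2$ that form a cone. In case (1), use Lemma~\ref{lem:univ}(2). In
case (2), choose $s^A$ in this way, put $s^C=f_1s^A$, and obtain $s^B$ from
Lemma~\ref{lem:rel}. In case (3), choose $s^0$ and apply Lemma~\ref{lem:rel}
repeatedly. In case (4), choose $s^A$ and $s^B$ by Lemma~\ref{lem:univ}(2). As
$g$ is tight, $g_1s^B$ is universal. So Lemma~\ref{lem:univ}(1) gives a $1$-arrow
$\psi\colon f_1s^A\to g_1s^B$ with $p\psi$ homotopic to $\phi_2$. Since
$\K(L_2,p)$ is an inner fibration, we can arrange that $p\psi=\phi_2$. In every
case, the cone lies over the limit cone of $L_2$. It therefore induces
$s\colon L_2\to L_1$ with $ps=1$, which proves (b).

\emph{The unit.} By Lemma~\ref{lem:univ}(1), there are unique $2$-cells
$\alpha^i\colon\pi^i_1\Rightarrow s^ip$ with $p\alpha^i=1$. To be compatible in
the sense of (F1), they must satisfy
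\begin{align*}
 u_1\alpha^i&=\alpha^j
 &&\text{for each $u\colon A^i\to A^j$ of the diagram, in cases (2) and (3)},\\
 g_1\alpha^B\cdot\phi_1&=\psi p\cdot f_1\alpha^A
 &&\text{in case (4)}.
\end{align*}
These are equations between $2$-cells with a universal target, namely $s^jp$ or
$g_1s^Bp$. They can therefore be checked after applying $p$. Both sides then
become the identity in the first line, and $\phi_2p$ in the second. By (F1),
there is $\eta\colon1\Rightarrow sp$ with $\pi^i_1\eta=\alpha^i$. The components
$\pi^i_2p\eta=p\alpha^i$ are identities, so $p\eta$ is invertible, again by (F1).
This proves (c).
\end{proof}

\begin{coroll}\label{cor:cone}
Let $A$ and $B$ be lali-isofibrations and let $f\colon A\to B^J$ be loose. Then
the projections from $\Cone(f)$ to $A$ and $B$ create universal elements.
\end{coroll}

\begin{proof}
By Proposition~\ref{pro:basic}(5), $B^J$ is a lali-isofibration and $\delta$ is
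tight. So the projections from $f\downarrow\delta$ to $A$ and $B$ create
universal elements, by Proposition~\ref{pro:basic}(4). By (F3), there is a square
$e\colon\Cone(f)\to f\downarrow\delta$ over $A\times B$ whose components are
equivalences. If $r$ is the right adjoint for $f\downarrow\delta$, then
$e_1^{-1}re_2$ is a right adjoint for $\Cone(f)$ with invertible counit. Thus an
element $x$ of $\Cone(f)_1$ is universal exactly when $e_1x$ is.
\end{proof}

\begin{theorem}\label{thm:main}
Tight cosmological limits and terminally rigged $n$-inserters exist in
$\Lali(\K)$ and are computed in $\Kis$. The projection of such an inserter is a
tight isofibration, and for $n\ge1$ it reflects tightness.
\end{theorem}

\begin{proof}
Proposition~\ref{pro:basic} gives the tight cosmological limits, and with them
the case $n=0$. Let $n\ge1$, let $D\colon A\to B^{\partial\Delta^n}$ be such that
$g=\ev_nD$ is tight, and consider the pullback of Proposition~\ref{pro:split} in
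$\Kis$.

By Corollary~\ref{cor:cone}, $\Cone(f)$ and $\Cone(\partial f)$ are
lali-isofibrations, and a map into either of them is tight when its projections
to $A$ and $B$ are. So $\rho$ is tight because it commutes with these
projections, and $\sigma$ is tight because its projections are $1_A$ and $g$.

Proposition~\ref{pro:basic}(2) now applies. Hence $\ins^n(D)$ is a
lali-isofibration, and an element $x$ is universal exactly when its images in
$A$, $\Cone(f)$ and $\Cone(\partial f)$ are. By Corollary~\ref{cor:cone}, this
means that $\pi_1x$ and $g_1\pi_1x$ are universal. The first condition implies
the second, since $g$ is tight. So the isofibration $\pi$ creates universal
elements.
\end{proof}

\begin{coroll}\label{cor:EM}
Every loose monad in $\Lali(\K)$ has an Eilenberg--Moore object, computed in
$\Kis$. The forgetful map is a tight isofibration and reflects tightness.
\end{coroll}

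\begin{proof}
Form the chain of Lemma~\ref{lem:EM} in $\Kis$. Suppose that $L^{m-1}\onto A$
creates universal elements, which is trivial for $m=1$. Then $\ev_mD_m$ is tight,
by Proposition~\ref{pro:basic}(1). By the proof of Theorem~\ref{thm:main},
$L^m\onto L^{m-1}$ creates universal elements, and hence so does $L^m\onto A$.
The chain therefore consists of tight isofibrations. By
Proposition~\ref{pro:basic}(3), the isofibration $\{W,T\}\onto A$ creates
universal elements.
\end{proof}

\subsection{\texorpdfstring{$\Rali(\K)$}{Rali(K)}}

For an enhanced simplicial category $\mathbb{A}$, let $\mathbb{A}^\co$ be the
result of replacing each hom by its opposite. \emph{Initially rigged
$n$-inserters}, \emph{loose comonads} and \emph{coEilenberg--Moore objects} in
$\mathbb{A}$ are, by definition, terminally rigged $n$-inserters, loose monads
and Eilenberg--Moore objects in $\mathbb{A}^\co$. Tight cosmological limits are
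self-dual, a power by $J$ corresponding to a power by $J^\op$.

\begin{proof}[Proof of Theorems A and B]
The statements about $\Lali(\K)$ are Theorem~\ref{thm:main} and
Corollary~\ref{cor:EM}. The simplicial category $\K^\co$ is an $\infty$-cosmos
with the same isofibrations as $\K$ \cite[\S1.2]{RV22}, and its $2$-cells are
those of $\K$ reversed. Hence $\Rali(\K)=\Lali(\K^\co)^\co$, and the statements
about $\Rali(\K)$ follow by applying the same two results to $\K^\co$.
\end{proof}

\subsection{Other enhanced simplicial categories}

Applications are obtained by change of $\infty$-cosmos, as in
\cite[\S6.3]{RV22} and \cite[\S4.3]{Ko25}.

\begin{coroll}
Let $\Phi\colon\mathcal{L}\to\Kis$ be a cosmological functor. Consider the full
simplicial subcategory of $\mathcal{L}$ on the objects that $\Phi$ sends to
lali-isofibrations, and call $f$ tight if $\Phi f$ is tight. This enhanced
simplicial category has tight cosmological limits, terminally rigged
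$n$-inserters, and Eilenberg--Moore objects of loose monads, all computed in
$\mathcal{L}$.
\end{coroll}

\begin{proof}
Each of these limits exists in $\mathcal{L}$ and is built from cosmological
limits, by Lemma~\ref{lem:EM} in the last case. So $\Phi$ preserves it, and
Theorem~\ref{thm:main} or Corollary~\ref{cor:EM} applies to its image.
\end{proof}

\begin{example}
The cosmological functor $A\mapsto(A^{\Delta^0\star J}\onto A^J)$ on $\K$ yields
the $\infty$-categories with $J$-shaped limits, with the limit-preserving
functors as tight $0$-arrows. The cosmological functor
$(q\colon E\onto B)\mapsto(E^{\Delta^1}\onto 1_B\downarrow q)$ on $\Kis$ yields
the Cartesian fibrations, with the Cartesian functors as tight $0$-arrows. These
descriptions are those of \cite[Propositions 6.3.13 and 6.3.14]{RV22}. Colimits
and coCartesian fibrations are dual.
\end{example}

\end{document}
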